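\documentclass{amsproc}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\conv}{conv}
\title{Separation characterizes ordinary and max-plus convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove a converse to the separation theorems of ordinary and max-plus convex analysis. We consider abstract convexities on the powers of the real line that are compatible with products, projections and the order, and we assume no algebraic structure and no symmetry. We show that if disjoint polytopes of $\RR^4$ can be separated, then, after a change of variable, the convexity is the ordinary, the max-plus or the min-plus convexity of an interval. We deduce a short list containing every class of convex functions that such a separation theory can produce.
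\end{abstract}
\maketitle

\section{Introduction}

A subset $C$ of $\RR^n$ is \emph{max-plus convex} if
\[
x,y\in C,\quad t\geq 0\quad\implies\quad \max(x,y-t)\in C ,
\]
where the maximum is taken entrywise and $t$ is subtracted from each entry of $y$. \emph{Min-plus convex} sets are defined dually. Max-plus convex sets obey a separation theorem, due to Zimmermann~\cite{Zim77} and, in a sharper form, to Cohen, Gaubert, Quadrat and Singer~\cite{CGQS05}: a closed convex set and a point outside it are told apart by comparing two affine functions. This is the basis of the representation of convex functions given in~\cite{CGQS05}, and much of convex geometry now has a max-plus counterpart, see for instance~\cite{DS04,BH04,GS08}. We ask whether max-plus convexity is one example among many, or the only alternative to ordinary convexity for which such a theory exists.

The question has two origins. The first is abstract convexity~\cite{vdV93,Sin97}, which draws the consequences of separation in great generality, and so leads one to ask which geometries actually have this property. The second is Maslov's dequantization~\cite{Lit07}. For a real number $p\neq 0$, the combinations
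\begin{equation}\label{e-p}
p^{-1}\log\big(\lambda e^{px}+(1-\lambda)e^{py}\big),\qquad 0\leq\lambda\leq1,
\end{equation}
define the \emph{$p$-convexity}, which is ordinary convexity in the variable $e^{px}$~\cite{Avr72,BT77}. The limits $p\to0$, $p\to+\infty$ and $p\to-\infty$ are the ordinary, max-plus and min-plus convexities, and we use these values of $p$ to denote them. One would like to know whether some other deformation or limit has been overlooked.

We call \emph{convexity on the line} a choice of ``convex'' subsets in every $\RR^n$, subject to three requirements (Definition~\ref{d-conv}). The usual closure properties of an abstract convexity hold. Convexity is preserved by images and inverse images under the maps which select, permute or repeat coordinates. The convex subsets of $\RR$ are the intervals, and the open half-plane $\{x_1<x_2\}$ and its complement are convex. These requirements involve only the order of the line. They provide no addition, no scalars and no group of symmetries, and they do not say that convex sets are determined by segments.

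Our main result, Theorem~\ref{th-main}, is the following. \emph{If disjoint polytopes of $\RR^4$ can be separated by closed convex sets, then a single change of variable turns the convex sets of every dimension into the ordinary, the max-plus or the min-plus convex subsets of the powers of an interval.} Separation by pairs of affine functions then holds in every dimension. In particular, the translation invariant convexities with separation are exactly the $p$-convexities, $-\infty\leq p\leq+\infty$ (Corollary~\ref{c-maslov}).

To study functions, we allow the arguments and the values to carry different convexities. Theorem~\ref{th-two} shows that separation leaves at most three ways of coupling them. By Corollary~\ref{c-fun}, the functions with a convex epigraph then form, up to changes of variables, one of the following classes: convex functions, max-plus convex functions, negatives of max-plus concave functions, quasi-convex functions, monotone functions, constants.

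The proof rests on the separation of one particular pair of sets,
\begin{equation}\label{e-test}
A=\{x\in\RR^4\mid x_1<x_2,\ x_3<x_4\},\qquad
B=\{x\in\RR^4\mid x_2<x_3,\ x_4<x_1\}.
\end{equation}
In ordinary convexity they are separated by comparing $x_1+x_3$ with $x_2+x_4$, and in max-plus convexity by comparing $\max(x_1,x_3)$ with $\max(x_2,x_4)$. We show that any separation of $A$ and $B$ is automatically symmetric, and is given by comparing two midpoints (Proposition~\ref{p-affine}). This produces the addition of the geometry. A second use of separation produces the scalars.

Earlier characterizations of ordinary convexity, surveyed in~\cite[Ch.~IV]{vdV93} and~\cite{Cop98}, assume that two points determine a unique line. This excludes the max-plus case, where segments branch. The alternative between $+$ and $\max$ does appear in the theorems of Bohnenblust~\cite{Boh40}, of Fodor and Marichal~\cite{FM97}, and of Fritz~\cite{Fri23}, but these start from an operation that is already associative or bisymmetric. Matkowski~\cite{Mat04} characterized power means by their affine functions, among homogeneous and twice differentiable means. Here, the operation, its continuity and its algebraic laws are all derived from separation. To our knowledge, no characterization of this kind covered the max-plus case. Classical tools are credited where they are used.

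We finally point out two limits of the result. It is not enough to separate points from polytopes (Example~\ref{ex-point}). Moreover, the convexity of the open half-plane cannot be dropped (Example~\ref{ex-open}). This last requirement excludes the max-min convexity of~\cite{NS08}, and we do not classify the structures which violate it.

\section{Preliminaries}

\subsection{Convexities on the line}
We write $\vee$ and $\wedge$ for the entrywise maximum and minimum. A \emph{coordinate map} is a map $\RR^n\to\RR^k$ of the form $x\mapsto(x_{i_1},\dots,x_{i_k})$, where the indices may be repeated.

\begin{definition}\label{d-conv}
A \emph{convexity on the line} consists, for each $n\geq1$, of a family of subsets of $\RR^n$, called \emph{convex}, with the following properties.
\begin{itemize}
\item[(C1)] Arbitrary intersections and directed unions of convex sets are convex. The convex hull of a finite set, called a \emph{polytope}, is closed.
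\item[(C2)] Images and inverse images of convex sets under coordinate maps are convex.
\item[(C3)] The convex subsets of $\RR$ are the intervals, including the empty set and the singletons. The set $\{x_1<x_2\}\subset\RR^2$ and its complement are convex.
\end{itemize}
\end{definition}

We write $\conv$ for the convex hull, and $[x,y]=\conv\{x,y\}$. By (C1) and (C2), products of convex sets are convex. So boxes are convex and polytopes are compact. The definition makes sense on any open interval $I$ in place of $\RR$. It is invariant under increasing or decreasing homeomorphisms, applied to all the coordinates.

\begin{example}\label{ex-models}
Let $I$ be a nonempty open interval. The \emph{ordinary convexity} of $I$ consists of the subsets of $I^n$ stable under the maps
\[
\textstyle\sum_i\lambda_ix_i,\qquad \lambda_i\geq0,\quad \sum_i\lambda_i=1,
\]
applied entrywise. The \emph{max-plus convexity} of $I$ is defined in the same way from the maps
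\begin{equation}\label{e-mp}
\max_i(x_i-t_i),\qquad t_i\in[0,\infty],\quad \min_it_i=0 ,
\end{equation}
and the \emph{min-plus convexity} is its mirror image. All three satisfy (C1)--(C3).
\end{example}

\subsection{Convex combinations}
Fix a convexity on the line. We call \emph{combination} of $k$ arguments a map $f:\RR^k\to\RR$ which, applied entrywise, sends any $k$ points of any convex set to a point of that set. We denote by $\sF_k$ the set of these maps. Projections are combinations, and so are compositions of combinations. The next lemma is a compact version of the classical correspondence between relations and operations~\cite{Gei68}.

\begin{lemma}\label{l-comb}
The set $\sF_k$ is compact for pointwise convergence, and
\begin{equation}\label{e-hull}
\conv\{x^1,\dots,x^k\}=\{f(x^1,\dots,x^k)\mid f\in\sF_k\}
\end{equation}
for all $x^1,\dots,x^k\in\RR^n$. Hence, a set is convex if, and only if, it is stable under all combinations.
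\end{lemma}
\begin{proof}
For a finite set $F\subset\RR^k$, let $P_F\subset\RR^F$ be the convex hull of the $k$ points $e^j=(\xi_j)_{\xi\in F}$. If $F\subset F'$, then (C2) shows that the restriction map sends $P_{F'}$ onto $P_F$. Let $\mathcal G$ be the set of maps $f:\RR^k\to\RR$ such that $f|_F\in P_F$ for all $F$. By Tychonoff's theorem, $\mathcal G$ is compact and every point of $P_F$ extends to an element of $\mathcal G$. Since $f|_F=f(e^1,\dots,e^k)$, we have $\sF_k\subset\mathcal G$.

Given $x^1,\dots,x^k\in\RR^n$, let $F$ consist of the vectors $(x^1_i,\dots,x^k_i)$, $1\leq i\leq n$. There is a coordinate map $\pi:\RR^F\to\RR^n$ with $\pi(e^j)=x^j$ for all $j$. By (C2),
\[
\conv\{x^1,\dots,x^k\}=\pi(P_F)=\{f(x^1,\dots,x^k)\mid f\in\mathcal G\}.
\]
This proves $\mathcal G\subset\sF_k$ and~\eqref{e-hull}. The last assertion follows by taking directed unions of polytopes.
\end{proof}

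By (C3), every combination $f$ is isotone and satisfies $\min_ix_i\leq f(x)\leq\max_ix_i$. It is also \emph{strictly isotone}, in the sense that
\begin{equation}\label{e-strict}
x_i<y_i\ \text{ for all } i\quad\implies\quad f(x)<f(y).
\end{equation}
By~\eqref{e-hull}, for any real number $z$ between $x$ and $y$, there exists $f\in\sF_2$ such that $f(x,y)=z$. Applying this to one coordinate at a time, we see that a box is the convex hull of its vertices.

We say that $u:\RR^n\to\RR$ is \emph{affine} if it is continuous and its graph is convex. The latter condition means that $u$ commutes with all combinations:
\[
u(f(x^1,\dots,x^k))=f(u(x^1),\dots,u(x^k)).
\]

\subsection{Separation and its first consequences}
\begin{definition}
We say that \emph{separation holds in $\RR^n$} if, for any two disjoint polytopes $P,Q\subset\RR^n$, there are closed convex sets $H,H'$ such that
\[
H\cup H'=\RR^n,\qquad H\cap Q=\emptyset,\qquad H'\cap P=\emptyset .
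\]
\end{definition}
This is a ``screening'' property in the terminology of~\cite{vdV93}. Assertion (ii) below is the Pasch property, whose link with separation is classical~\cite{Ell52,vdV93}.

\begin{lemma}\label{l-first}
Assume that separation holds in $\RR^4$.
\begin{itemize}
\item[(i)] The set $\sF_k$ is equicontinuous on compact sets.
\item[(ii)] If $x,y,z\in\RR^4$, $y'\in[x,y]$ and $z'\in[x,z]$, then $[y,z']$ meets $[z,y']$.
\item[(iii)] There exists $m\in\sF_2$ such that $m(x,y)=m(y,x)$ for all $x,y$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The embedding $(x_1,x_2)\mapsto(x_1,x_2,x_2,x_2)$ shows that separation holds in $\RR^2$. Let $J$ be a compact interval, let $\varepsilon>0$, and let $K=\{b\in J^2\mid |b_1-b_2|\geq\varepsilon\}$. The diagonal $D$ of $J^2$ is a polytope. Separate it from each $b\in K$ by closed convex sets $H_b\not\ni b$ and $H'_b$, with $H'_b\cap D=\emptyset$.

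By compactness, finitely many of the sets $H_b$ have an intersection $N$ which misses $K$. This convex set contains every point lying outside the corresponding sets $H'_b$, so it is a neighbourhood of $D$. Hence, there is $\delta>0$ such that $(x_i,y_i)\in N$ whenever $x_i,y_i\in J$ and $|x_i-y_i|\leq\delta$. If this holds for all $i$, then $(f(x),f(y))\in N\cap J^2$ for all $f\in\sF_k$, and so $|f(x)-f(y)|<\varepsilon$.

(ii) Otherwise, there are convex sets covering $\RR^4$, the first containing $y$ but not $y'$, the second containing $z$ but not $z'$. Neither can contain $x$.

(iii) Choose $f\in\sF_2$ minimizing the integral of $|f(x,y)-f(y,x)|$ against a Gaussian measure. This is possible by (i) and Lemma~\ref{l-comb}. Suppose that $a=f(x_0,y_0)$ differs from $b=f(y_0,x_0)$. Take $g\in\sF_2$ with $g(a,b)$ strictly between $a$ and $b$, and set $\tilde f(x,y)=g(f(x,y),f(y,x))$. Both $\tilde f(x,y)$ and $\tilde f(y,x)$ lie between $f(x,y)$ and $f(y,x)$. So the integrand does not increase when $f$ is replaced by $\tilde f$, and it decreases strictly near $(x_0,y_0)$. This contradicts minimality.
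\end{proof}

\section{Convexities with a separation theorem}

In \S\ref{s-mid} and \S\ref{s-scal}, we assume that separation holds in $\RR^4$, and we fix a commutative combination $m$, which we call the \emph{midpoint}.

\subsection{The midpoint}\label{s-mid}
The following proposition is the key step.

\begin{proposition}\label{p-affine}
The midpoint $m$ is affine. In particular,
\begin{equation}\label{e-medial}
m(m(a,b),m(c,d))=m(m(a,c),m(b,d)).
\end{equation}
\end{proposition}
\begin{proof}
The sets $A,B$ of~\eqref{e-test} are open, convex and disjoint. Enumerate the closed rational boxes contained in $A$, and let $A_j$ be the convex hull of the first $j$ of them. This is a polytope contained in $A$. Define $B_j$ in the same way, and separate $A_j$ from $B_j$ by $H_j,H'_j$. Along a subsequence, these sets converge in the sense of Painlev\'e and Kuratowski~\cite[Th.~4.18]{RW98} to closed sets $H,H'$. The limits are convex because combinations are continuous. Every point of $A$ has a neighbourhood contained in all but finitely many $A_j$, and likewise for $B$. Therefore,
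\begin{equation}\label{e-HH}
H\cup H'=\RR^4,\qquad H\cap B=\emptyset,\qquad H'\cap A=\emptyset .
\end{equation}

Write $x\prec y$ if $x_1<y_1$, $x_2>y_2$, $x_3<y_3$ and $x_4>y_4$. By~\eqref{e-strict}, $x\prec x'$ and $y\prec y'$ imply $m(x,y)\prec m(x',y')$. The two permutations
\[
\tau x=(x_2,x_1,x_4,x_3),\qquad \rho x=(x_4,x_3,x_2,x_1)
\]
reverse the relation $\prec$. We claim that
\begin{equation}\label{e-swap}
x\notin H\implies\tau x\notin H',\qquad\qquad x\notin H'\implies\rho x\notin H .
\end{equation}

Suppose that $x\notin H$ and $\tau x\in H'$. The complement of $H$ is open and contained in $H'$, so we can choose $x''\prec x'\prec x$ with $x''\in H'$. Then $\tau x\prec\tau x'$, whence
\[
m(x'',\tau x)\prec m(x',\tau x').
\]
Since $m$ is commutative, the right hand side has the form $(s,s,t,t)$. So the left hand side belongs to $A$. It also belongs to the convex set $H'$, contradicting~\eqref{e-HH}.

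Suppose now that $x\notin H'$ and $\rho x\in H$. Choose $x\prec x'\prec x''$ with $x''\in H$. Then
\[
m(x',\rho x')\prec m(x'',\rho x),
\]
and the left hand side has the form $(s,t,t,s)$. So the right hand side belongs to $B\cap H$, a contradiction. This proves~\eqref{e-swap}.

Composing the two implications in either order, we see that the complements of $H$ and $H'$ are stable under the involution
\[
\sigma x=\rho\tau x=\tau\rho x=(x_3,x_4,x_1,x_2).
\]
Hence, $H$ and $H'$ are invariant under $\sigma$. For $x\in\RR^4$, put $s=m(x_1,x_3)$ and $t=m(x_2,x_4)$, so that $m(x,\sigma x)=(s,t,s,t)$. This point lies in $B$ if $s>t$, and in $A$ if $s<t$. It follows that $s\leq t$ on $H$ and $s\geq t$ on $H'$.

Since $H\cup H'=\RR^4$, the points with $s<t$ belong to $H$ and those with $s>t$ belong to $H'$. By~\eqref{e-strict}, a point with $s=t$ is a limit of points of either kind. We conclude that
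\[
H\cap H'=\{x\in\RR^4\mid m(x_1,x_3)=m(x_2,x_4)\}.
\]
This set is convex. Setting $x_2=x_4$, we find that the graph of $m$ is convex. Identity~\eqref{e-medial} expresses that $m$ commutes with itself.
\end{proof}

All the monotone continuous symmetric means satisfying~\eqref{e-medial} on a compact interval are described in~\cite{FM97}. The other combinations rule out most of them, and we argue directly.

\begin{proposition}\label{p-tri}
Either $m=\max$, or $m=\min$, or $m$ is strictly increasing in each variable.
\end{proposition}
\begin{proof}
Let $Z=\{(x,z)\mid m(x,z)=z\}$. This relation is transitive. Indeed, let $(x,z),(z,w)\in Z$ and $w'=m(x,w)$. By~\eqref{e-medial},
\begin{align*}
w'&=m(m(x,x),m(z,w))=m(m(x,z),m(x,w))=m(z,w'),\\
w&=m(m(x,z),m(w,z))=m(m(x,w),m(z,z))=m(w',z),
\end{align*}
so $w'=w$. Moreover, $Z$ is closed, it is convex because $m$ is affine, and it contains the diagonal. If it contains $(x,z)$ with $x<z$, it thus contains $(x,b)$ for $x\leq b\leq z$, and then $(a,b)$ for $x\leq a\leq b\leq z$. It follows that $m(x,z)=x\vee z$ is an equivalence relation, whose classes are closed intervals.

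Define $f_0(x,y)=y$ and $f_{j+1}(x,y)=m(x,f_j(x,y))$. The sequence $f_j(x,y)$ is monotone, and its limit $e$ belongs to $\sF_2$. So $e$ is continuous and strictly isotone. For $x\leq y$, the number $e(x,y)$ is the largest element of $[x,y]$ equivalent to $x$.

Suppose that some class $J$ is not a singleton. If $b=\sup J$ is finite, then $e(x,y)=b$ for all $x\in J$ and $y\geq b$, contradicting~\eqref{e-strict}. If $a=\inf J$ is finite, take $y\in J$ with $y>a$. Then $e(a,y)=y$, whereas $e(x,y)\leq a$ for $x<a$, contradicting continuity. So $J=\RR$ and $m=\max$. Dually, if $m(x,z)=x\wedge z$ for some $x\neq z$, then $m=\min$.

In the remaining case, $m(x,y)$ lies strictly between $x$ and $y$ whenever $x\neq y$. Fix $y,y'$, and suppose that the closed set $W=\{w\mid m(w,y)=m(w,y')\}$ is nonempty. If $w\in W$ and $q=m(w,y)$, then~\eqref{e-medial} gives
\begin{align*}
m(q,y)&=m(m(w,y'),m(y,y))=m(q,m(y,y')),\\
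m(q,y')&=m(m(w,y),m(y',y'))=m(q,m(y,y')).
\end{align*}
Hence, $W$ is stable under $w\mapsto m(w,y)$. The iterates of this map converge to $y$, so $y\in W$. This means that $y=m(y,y')$, that is, $y=y'$.
\end{proof}

\subsection{The scalars, when the midpoint is the maximum}\label{s-scal}
We assume in this subsection that $m=\max$. We equip $[-\infty,\infty)$ with the metric $|e^x-e^y|$. We call \emph{scalar} a map $\beta:\RR\to[-\infty,\infty)$ such that $(x,y)\mapsto x\vee\beta(y)$ is a combination, and we put $\beta(-\infty)=-\infty$. Let $\sS$ be the set of scalars.

The properties of combinations show that a scalar is isotone, continuous, bounded above by the identity $\id$, and strictly increasing where it is finite. The set $\sS$ is stable under composition and compact for pointwise convergence. Since scalars are isotone and continuous, this convergence is uniform on each interval $[-\infty,y]$.

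\begin{lemma}\label{l-scal}
\begin{itemize}
\item[(i)] A scalar which fixes a real number is the identity.
\item[(ii)] Every $f\in\sF_k$ has the form $f(x)=\max_i\beta_i(x_i)$, where the $\beta_i$ are scalars and one of them is the identity.
\item[(iii)] For all real numbers $w\leq s$, there is exactly one scalar $\beta$ such that $\beta(s)=w$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $\beta(c)=c$, and let $\delta\in\sS$ be the limit of the nonincreasing sequence $\beta^j$. Each finite value of $\delta$ is fixed by $\beta$, hence by $\delta$. If $y>c$, then $\delta(y)\geq c$ is finite and $\delta(\delta(y))=\delta(y)$. As $\delta$ is injective where it is finite, $\delta(y)=y$, and so $\beta(y)=y$. Thus, the real fixed points of $\beta$ form either $\RR$ or a half-line $[a,\infty)$. In the second case, $\delta(a)=a$ and $\delta=-\infty$ below $a$, contradicting continuity.

(ii) By Proposition~\ref{p-affine}, $f(x\vee y)=f(x)\vee f(y)$. For $r\leq\min_ix_i$, this gives $f(x)=\max_if(r,\dots,x_i,\dots,r)$. Let $\beta_i(x_i)$ be the limit of the $i$-th term as $r\to-\infty$. Then $f(x)=\max_i\beta_i(x_i)$ and $\beta_i\leq\id$. The map $\beta_i$ is a scalar because
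\[
x\vee\beta_i(y)=x\vee f(x,\dots,y,\dots,x).
\]
Since $f(0,\dots,0)=0$, some $\beta_i$ fixes $0$, and (i) applies.

(iii) Take $x<w$ and $f\in\sF_2$ with $f(x,s)=w$. Then $\beta_2(s)=w$ in the representation (ii), which proves existence.

Let now $\beta(s)=\gamma(s)=w$. Take any $s'\in\RR$ and any $r<w$, and consider the points
\[
x=(s,s',r,r),\qquad y=(r,r,s,r),\qquad z=(r,r,r,s),
\]
together with
\begin{align*}
y'&=y\vee\beta(x)=(w,\ r\vee\beta(s'),\ s,\ r)\in[x,y],\\
z'&=z\vee\gamma(x)=(w,\ r\vee\gamma(s'),\ r,\ s)\in[x,z].
\end{align*}
By Lemma~\ref{l-first}(ii) and by (ii), there are scalars $a,b,c,d$ such that
\[
a(y)\vee b(z')=c(z)\vee d(y'),
\]
and one of $a,b$ is the identity.

Suppose that $a=\id$. The third coordinate gives $d(s)=s$, so $d=\id$. The first one then gives $b(w)=w$, so $b=\id$. Suppose instead that $b=\id$. The fourth coordinate gives $c(s)=s$, and the first one gives $d(w)=w$. In both cases $b=d=\id$, and the second coordinate reads $r\vee\gamma(s')=r\vee\beta(s')$. Letting $r\to-\infty$, we get $\beta=\gamma$.
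\end{proof}

We next parametrize the scalars by extracting square roots, as in the theory of one-parameter semigroups~\cite{MS57}.

\begin{proposition}\label{p-flow}
There is an increasing homeomorphism $\varphi$ from $\RR$ onto an open interval $I$ which turns the combinations into the maps~\eqref{e-mp}.
\end{proposition}
\begin{proof}
Let $\beta$ be a scalar with $\beta(0)$ finite. By Lemma~\ref{l-scal}(iii), the map $\gamma\mapsto\gamma(0)$ is a homeomorphism from the compact set $\{\gamma\in\sS\mid\gamma(0)\geq\beta(0)\}$ onto $[\beta(0),0]$. On this connected set, the continuous function $\gamma\mapsto\gamma^2(0)$ takes the value $0$ at $\id$ and a value at most $\beta(0)$ at $\beta$. So $\gamma^2(0)=\beta(0)$ for some $\gamma$, and then $\gamma^2=\beta$.

Start from the scalar $T_1$ such that $T_1(0)=-1$. Taking successive square roots and their powers, we get scalars $T_r$ for all dyadic $r\geq0$, with $T_0=\id$ and $T_{r+r'}=T_rT_{r'}$. As $r\downarrow0$, they increase to a scalar $\delta$ which satisfies $\delta^j\geq T_1$ for all $j$. The sequence $\delta^j(0)$ converges to a real fixed point of $\delta$, so $\delta=\id$. Hence, each map $r\mapsto T_r(y)$ is uniformly continuous, and the $T_r$ extend to a continuous semigroup $(T_t)_{t\geq0}$ of scalars.

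For $t>0$, we have $T_t\neq\id$, so $T_t$ has no real fixed point. Thus, $t\mapsto T_t(y)$ decreases strictly as long as it is finite, and tends to $-\infty$. For all $z\leq y$, there is therefore a unique time $t$ such that $T_t(y)=z$, and these times add up. So we can define $\varphi$ by $\varphi(0)=0$ and
\[
\varphi(y)-\varphi(z)=t\qquad\text{whenever}\quad T_t(y)=z\in\RR .
\]
This map is continuous and strictly increasing. Let $I$ be its range. In the new variable, $T_t$ sends $y$ to $y-t$ if $y-t\in I$, and to the bottom element otherwise.

By Lemma~\ref{l-scal}(iii), every scalar is one of the $T_t$ or is identically $-\infty$. By Lemma~\ref{l-scal}(ii), every combination has the form~\eqref{e-mp}, since the terms falling below $I$ are dominated by a term with $t_i=0$. Conversely, every map~\eqref{e-mp} is a composition of combinations $x\vee T_t(y)$.
\end{proof}

\subsection{Converse of the separation theorem}
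We can now state the main result.

\begin{theorem}\label{th-main}
For a convexity on the line, the following assertions are equivalent.
\begin{enumerate}
\item Separation holds in $\RR^4$.
\item For all $n$, and for any two disjoint nonempty compact convex sets $P,Q\subset\RR^n$, there are affine functions $u,u'$ such that $u<u'$ on $P$ and $u>u'$ on $Q$.
\item There is an increasing homeomorphism from $\RR$ onto an open interval $I$ which, applied to each coordinate, turns the convexity into the ordinary, the max-plus or the min-plus convexity of $I$.
\end{enumerate}
\end{theorem}

We shall need Acz\'el's theorem~\cite{Acz48}, \cite[Ch.~17]{AD89}. It states that if $m:\RR^2\to\RR$ is continuous, commutative, strictly increasing in each variable, and satisfies $m(x,x)=x$ and~\eqref{e-medial}, then
\[
\varphi(m(x,y))=\tfrac12(\varphi(x)+\varphi(y))
\]
for some continuous strictly increasing function $\varphi$.

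\begin{proof}[Proof of $(2)\Rightarrow(1)$ and $(1)\Rightarrow(3)$]
The sets $\{u\leq u'\}$ and $\{u\geq u'\}$ are closed and convex, so (2) implies (1).

Assume (1), and apply Proposition~\ref{p-tri}. If $m=\max$, then (3) follows from Proposition~\ref{p-flow} and Lemma~\ref{l-comb}. The case $m=\min$ is obtained by reversing the order.

Otherwise, Acz\'el's theorem lets us assume that $m$ is the arithmetic mean on an open interval $I$. A combination $f$ is continuous and commutes with $m$, so it is the restriction to $I^k$ of an ordinary affine function. Since $f$ is isotone and $f(x,\dots,x)=x$, it is an ordinary convex combination. All the ordinary convex combinations of two arguments occur, because the intervals of $I$ are the convex hulls of their endpoints. The others are obtained by composition, and Lemma~\ref{l-comb} gives (3).
\end{proof}

The last implication is essentially known (see~\cite{GS08} for the max-plus case). We include a proof adapted to intervals, using the limit $p\to\infty$ as in~\cite{BH04}.

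\begin{proof}[Proof of $(3)\Rightarrow(2)$]
In the ordinary case, fix $c\in I$ and take a function $\alpha_0+\sum_i\alpha_i(x_i-c)$ which is negative on $P$ and positive on $Q$. Let $\alpha_i^\pm$ be the positive and negative parts of $\alpha_i$. For small $\varepsilon>0$, the functions
\[
\textstyle u=c+\varepsilon\alpha_0+\varepsilon\sum_i\alpha_i^+(x_i-c),\qquad u'=c+\varepsilon\sum_i\alpha_i^-(x_i-c)
\]
are convex combinations of the coordinates and of a constant in $I$. So they map $I^n$ to $I$, and they satisfy (2).

In the max-plus case, let $P^\varepsilon$ be the set of points of $\RR^n$ at distance at most $\varepsilon$ from $P$ in the sup-norm. It is max-plus convex because the maps~\eqref{e-mp} are nonexpansive. Choose $\varepsilon>0$ such that $P^{2\varepsilon}\cap Q^{2\varepsilon}=\emptyset$, and $p>0$ such that $\eta:=p^{-1}\log(n+1)<\varepsilon$. Put $E(x)=(e^{px_i})_i$.

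By Carath\'eodory's theorem, a point $E(x)$ of the ordinary convex hull of $E(P^\varepsilon)$ can be written as $\sum_{j=0}^n\lambda_jE(x^j)$ with $x^j\in P^\varepsilon$. Then $x$ is within $\eta$ of $\max_j(x^j-t_j)$, where $t_j=p^{-1}\log(\max_l\lambda_l/\lambda_j)$. So $x\in P^{2\varepsilon}$. The same holds for $Q$, hence the ordinary convex hulls of $E(P^\varepsilon)$ and $E(Q^\varepsilon)$ are disjoint.

Fix constants $c<x_0$ in $I$, below all the entries of the points of $P\cup Q$. Ordinary separation yields $\alpha_0,\dots,\alpha_n$, with $\max_i|\alpha_i|=1$, such that $\sum_{i=0}^n\alpha_ie^{px_i}$ is negative on $P^\varepsilon$ and positive on $Q^\varepsilon$. Set
\[
v(x)=\max_{\alpha_i>0}\big(x_i+p^{-1}\log|\alpha_i|\big),\qquad
v'(x)=\max_{\alpha_i<0}\big(x_i+p^{-1}\log|\alpha_i|\big).
\]
We have $v-v'\leq\eta$ on $P^\varepsilon$. Given $x\in P$, move each $x_i$, $i\geq1$, by $\varepsilon$ in the direction of the sign of $\alpha_i$. This increases $v-v'$ by at least $\varepsilon$, since one of the two maxima does not involve $x_0$. Hence, $v-v'\leq\eta-\varepsilon<0$ on $P$, and similarly $v>v'$ on $Q$. Finally, $v\vee v'\geq x_0>c$ on $P\cup Q$. So $u=v\vee c$ and $u'=v'\vee c$, which are affine maps from $I^n$ to $I$, satisfy (2). The min-plus case is dual.
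\end{proof}

\begin{corollary}\label{c-maslov}
Consider a convexity on the line in which all translates of convex sets are convex. Then separation holds in $\RR^4$ if, and only if, this is the $p$-convexity for some $p\in[-\infty,+\infty]$.
\end{corollary}
\begin{proof}
The $p$-convexities satisfy assertion (3) of Theorem~\ref{th-main}. Conversely, the graph of $x\mapsto x+c$ is a translate of the diagonal, so combinations commute with translations. If $m=\max$, so do scalars. They are then the maps $y\mapsto y-t$, $0\leq t\leq\infty$, and $p=+\infty$. The case $m=\min$ is dual. In the ordinary case, the weighted means with generator $\varphi$ commute with translations. By~\cite[Th.~84]{HLP52}, they are the weighted arithmetic means or the means~\eqref{e-p}.
\end{proof}

\begin{example}\label{ex-point}
Call a set convex if it is stable under all the isotone maps $f:\RR^k\to\RR$ such that $f(0)=0$ and $f(x+c)=f(x)+c$ for all real $c$. Properties (C1)--(C3) hold. The polytopes are the bounded sets defined by inequalities of the forms $x_i\leq x_j+c$, $x_i\leq c$ and $c\leq x_i$; their geometry is studied in~\cite{JK10}. So any point outside a polytope is separated from it by two affine functions. However, $\max$ and $\min$ are both combinations, and this convexity does not appear in Theorem~\ref{th-main}. This is why we separate two polytopes.
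\end{example}

\begin{example}\label{ex-open}
The map $x\mapsto(x\wedge0,(-x)\wedge0)$ identifies $\RR$ with the max-plus convex set $\Lambda=\{(a,b)\in\RR^2\mid a\vee b=0\}$. The max-plus convex subsets of the powers of $\Lambda$ inherit the separation property. They satisfy all the requirements of Definition~\ref{d-conv}, except the convexity of $\{x_1<x_2\}$. Indeed, the midpoint of $x$ and $y$ is $0$ whenever $x<0<y$. This behaviour occurs in none of the convexities of Theorem~\ref{th-main}.
\end{example}

\section{Convex functions}

Let $X$ and $Y$ be two copies of the line, for the arguments and for the values. A \emph{convexity on $(X,Y)$} consists of families of subsets of the spaces $X^n\times Y^k$. We require (C1), property (C2) for the coordinate maps which take each coordinate from a coordinate on the same line, and (C3) on each of the two lines. A function $X^n\to Y$ is \emph{convex} if its epigraph is convex.

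Lemma~\ref{l-comb} holds with the same proof, a combination being now a pair of maps, one on each line. By compactness, every combination of one line is a component of such a pair.

Assume that separation holds in all the spaces $X^n\times Y^k$. By Theorem~\ref{th-main}, after monotone changes of variables, each line is an interval with its ordinary or max-plus convexity. On each line, a combination gives \emph{weights} $\lambda_i\in[0,1]$ to its arguments, with $\lambda_i=e^{-t_i}$ in~\eqref{e-mp}. On a max-plus interval of finite length $L$, the weights at most $e^{-L}$ have the same effect as $0$, and we identify them with $0$. With this convention, the weights are determined by the combination.

\begin{theorem}\label{th-two}
Let a convexity on $(X,Y)$ have the separation property in all the spaces $X^n\times Y^k$. The variables can be chosen so that its combinations are exactly the pairs of maps which can be written with weights obeying one fixed rule among the following.
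\begin{itemize}
\item[(a)] The two lines are of the same kind, and each argument has the same weight on both.
\item[(b)] The weights on the two lines are unrelated.
\item[(c)] One line, $Z$, is max-plus, and each argument with a nonzero weight on the other line has weight $1$ on $Z$.
\end{itemize}
\end{theorem}
\begin{proof}
Given a combination $f(x,y)$, the \emph{first iteration} replaces $y$ by $f(x,y)$ repeatedly, and the \emph{second iteration} replaces $x$ by $f(x,y)$ repeatedly. Their limits are combinations. On either line, the first iteration leaves $f$ unchanged if $y$ has weight $1$, and tends to $x$ otherwise. The second iteration behaves symmetrically.

If the map equal to $x$ on one line and to $y$ on the other is a combination, then (b) holds, by composition. We assume from now on that it is not. This implies:
\begin{itemize}
\item[$(*)$] If, on one line, $y$ has weight $1$ and $x$ has a smaller weight, then $y$ has weight $1$ on the other line.
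\end{itemize}
Indeed, if $(*)$ failed, the first iteration followed by the second would produce the excluded map. We now show that the combinations of two arguments obey rule (a) or rule (c).

Suppose that both lines are ordinary, and that $y$ has weights $\lambda<\mu$ on them. Finitely many steps of the two iterations give it the weights $1-(1-\lambda^j)^l$ and $1-(1-\mu^j)^l$. These can be made arbitrarily close to $0$ and $1$, so the excluded map is again a combination. Hence, (a) holds.

Suppose that exactly one line is ordinary. If $y$ had a positive weight on it and a weight less than $1$ on the max-plus line, the limit of the second iteration would contradict $(*)$. Hence, (c) holds.

Suppose that both lines are max-plus. By $(*)$, one of the two arguments has weight $1$ on both lines. So, up to exchanging the arguments, a combination equals $x\vee(y-s)$ on $X$ and $x\vee(y-t)$ on $Y$. Let $S\subset[0,\infty]^2$ be the set of the pairs $(s,t)$ which occur, two pairs being identified when they define the same map. The set $S$ is compact and stable under addition, and every value occurs in each coordinate.

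Let $\beta,\gamma\in S$, $y'=y\vee(x-\beta)$ and $z'=z\vee(x-\gamma)$. The Pasch property now holds in all the spaces $X^n\times Y^k$. By compactness, there are $a,b,c,d\in S$, with $a=0$ or $b=0$, such that
\[
(y-a)\vee(z'-b)=(z-c)\vee(y'-d)
\]
identically in $x,y,z$, on both lines. Comparing weights, we get $a=d$ and $b+\gamma=d+\beta$. Thus, of any two elements of $S$, one is the sum of the other and of an element of $S$.

If $S$ contains $(s,0)$ with $s>0$, then it contains $(\infty,0)$. Any $(s',t')\in S$ with $t'>0$ must then be the sum of $(\infty,0)$ and of an element of $S$. This is rule (c), with $Z=Y$. The case where $S$ contains $(0,t)$ with $t>0$ is symmetric.

Otherwise, $s=0$ if and only if $t=0$ on $S$. Two elements of $S$ which give the same nonzero weight on one line differ by an element with a zero coordinate, so they are equal. By compactness, $t\to0$ as $s\to0$. So, near $0$, $t$ is a nonnegative additive function of $s$, that is, $t=\kappa s$ with $\kappa>0$. Taking multiples, $S$ contains the whole ray $t=\kappa s$, and by the uniqueness just observed it contains nothing else. After rescaling one line, this is rule (a).

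The rule found for two arguments extends to any number of arguments, as we see by identifying all of them but one. Conversely, a map of two arguments obeying (a) or (c) is determined, within that rule, by one of its two components, or is a limit of maps so determined. Since each component belongs to some combination, all these maps are combinations. The maps of more arguments obeying the rule are compositions of them.
\end{proof}

\begin{corollary}\label{c-fun}
Under the assumptions of Theorem~\ref{th-two}, after a monotone change of variable on $X$ and an increasing one on $Y$, the convex functions $F:X^n\to Y$ form one of the following classes:
\begin{enumerate}
\item the ordinary convex functions;
\item the max-plus convex functions, defined by
\[
F(x\vee(y-t))\leq F(x)\vee(F(y)-t)\qquad\text{for all } x,y \text{ and } t\geq0;
\]
\item the negatives of the max-plus concave functions, defined by
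\[
F(x\vee(y-t))\leq F(x)\wedge(F(y)+t)\qquad\text{for all } x,y \text{ and } t\geq0;
\]
\item the quasi-convex functions, whose lower level sets are convex for the ordinary, or for the max-plus, convexity of $X$;
\item the nonincreasing functions;
\item the constant functions.
\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem~\ref{th-two}, the combinations are generated by those of two arguments. So $F$ is convex if, and only if, $F(f(x,y))\leq f'(F(x),F(y))$ for all such combinations $(f,f')$. We restore the original orientation of $Y$, which may turn it into a min-plus line. Rule (a) gives the classes (1)--(3), and rule (b) gives (6).

Under rule (c) with $Z=Y$ max-plus, the only nontrivial inequalities are $F(f(x,y))\leq F(x)\vee F(y)$, which define (4). If $Z=Y$ is min-plus, one of the inequalities is $F(x)\leq F(x)\wedge F(y)$, which gives (6). If $Z=X$, one of them is $F(x\vee y)\leq F(x)$, and it implies all the others. This gives (5).
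\end{proof}

The first two classes are those of classical convex analysis and of~\cite{CGQS05}. The classes (3)--(5) are standard subjects of abstract convex analysis, see~\cite{Sin97,RS01}.

\end{document}
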